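\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\def\Q{{\bf Q}}\def\Z{{\bf Z}}\def\N{{\bf N}}\def\R{{\bf R}}
\def\O{{\mathscr O}}\def\LL{{\mathbb L}}\def\BB{{\mathbb B}}\def\DD{{\mathbb D}}
\def\sC{{\mathscr C}}\def\sF{{\mathscr F}}\def\sG{{\mathscr G}}\def\sK{{\mathscr K}}
\def\rg{{\rm R}\Gamma}\def\dr{{\rm dR}}\def\pdr{{\rm pdR}}
\def\DR{{\rm DR}}\def\Kos{{\rm Kos}}\def\Tr{{\rm Tr}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Arithmetic duality for $p$-adic local systems on analytic varieties}
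\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study Poincar\'e duality for the arithmetic pro-\'etale cohomology groups of $\Q_p$-local systems on smooth analytic varieties over finite extensions of $\Q_p$. We prove it for all de Rham local systems on Stein and dagger affinoid curves. In every dimension, we prove it for all but finitely many Tate twists of an arbitrary local system on a partially proper or dagger affinoid variety. We show that it fails for a non-de Rham local system on an annulus, and for a de Rham local system on a bidisc. The main step is a local finiteness theorem for the cohomology of $\LL\otimes\BB_e$ and $\LL\otimes\BB_\dr$, valid for every local system $\LL$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Colmez, Gilles and Nizio{\l} \cite{CGN} proved that the arithmetic pro-\'etale cohomology groups of a smooth dagger curve, with coefficients in $\Q_p(j)$, satisfy a perfect duality. We investigate what becomes of this theorem when $\Q_p(j)$ is replaced by a local system and the dimension is arbitrary.

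\subsection{Statement of the main theorem}
Let $K$ be a finite extension of $\Q_p$. The Sen weights of a pro-\'etale $\Q_p$-local system $\LL$ on a smooth connected variety over $K$ are constant \cite{Shi}; we give $\Q_p(1)$ the weight $1$. In dimension $d$ we set $\LL^\sharp:=\LL^\vee(d+1)$.

\begin{theorem}{\rm (Arithmetic Poincar\'e duality with coefficients)}\label{main}
Let $X$ be a smooth connected dagger variety of dimension $d\geq1$ over $K$, partially proper or affinoid, and let $\LL$ be a $\Q_p$-local system on $X$. Suppose that one of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item $d=1$, $X$ is Stein or affinoid, and $\LL$ is de Rham;
\item $d=1$ and $1$ is not a Sen weight of $\LL$;
\item the Sen weights of $\LL$ that lie in $\Z$ are all $\leq0$, or all $\geq d+1$;
\item $X$ is Stein or affinoid, and $\LL$ is de Rham with all its weights equal;
\item $X$ is proper.
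\end{enumerate}
Then, for all $i$:
\begin{enumerate}
\item If $X$ is partially proper, $H^i_{\text{\rm pro\'et}}(X,\LL)$ is nuclear Fr\'echet and $H^i_{\text{\rm pro\'et},c}(X,\LL)$ is of compact type. If $X$ is affinoid, the two properties are exchanged.
\item The pairing
$$H^i_{\text{\rm pro\'et}}(X,\LL)\otimes^\Box_{\Q_p}H^{2d+2-i}_{\text{\rm pro\'et},c}(X,\LL^\sharp)\to H^{2d+2}_{\text{\rm pro\'et},c}(X,\Q_p(d+1))\xrightarrow{\Tr_X}\Q_p$$
identifies each of the two solid $\Q_p$-vector spaces with the dual of the other.
\end{enumerate}
In particular, for every $\LL$, claims {\rm(1)} and {\rm(2)} hold for $\LL(j)$ for all but finitely many $j\in\Z$.
\end{theorem}

\begin{remark}
(i) The theorem of \cite{CGN} is the case $d=1$, $\LL=\Q_p(j)$. The conjecture made there, that is, case (d) for $\LL=\Q_p(j)$, was proved by Z.~Li \cite{Li}; see also \cite{CGLN}. Case (e) follows from the work of Ansch\"utz--Le Bras--Mann \cite{ALM}, and was proved for singular spaces as well by Li--Nizio{\l}--Reinecke--Zavyalov \cite{LNRZ}. We list it for completeness. To our knowledge, the theorem is new for nonconstant coefficients on nonproper varieties.

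(ii) There is a duality in the derived category that holds for every $\LL$ (Proposition \ref{derived}). It is due to Li for $\Q_p(j)$, and in general it can be extracted from the six functor formalism of \cite{ALM}. It implies the duality between the groups only when the cohomology is separated. Separatedness is the real content of Theorem \ref{main}.
\end{remark}

One would like to remove the hypotheses (a)--(e). This is impossible: in case (a), neither ``de Rham'' nor ``$d=1$'' can be dropped.

\begin{theorem}{\rm (Failure of duality)}\label{counter}
In each of the following situations, $H^2_{\text{\rm pro\'et}}(X,\LL)$ contains a nonzero class orthogonal to $H^{2d}_{\text{\rm pro\'et},c}(X,\LL^\sharp)$:
\begin{enumerate}
\item $X$ is an open or a closed dagger polydisc of any dimension $d\geq2$, and $\LL=V_p(E)(1)$ for a suitable family $E\to X$ of Tate elliptic curves;
\item $X$ is a suitable open or closed dagger annulus, and $\LL$ is a suitable local system of rank $4$ with Sen weights $0,1,1,2$.
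\end{enumerate}
\end{theorem}

\begin{remark}
(i) It follows that duality fails for $\Q_p(2)$ on a smooth partially proper threefold (Remark \ref{threefold}). So the Stein hypothesis in Li's theorem cannot be removed.

(ii) If $d\geq2$ and $\LL$ has integral weights on both sides of $\{1,\dots,d\}$ but none inside, we do not know whether duality always holds.
\end{remark}

\subsection{The proof of Theorem \ref{main}}
The proofs in \cite{CGN} and \cite{Li} rest on the syntomic comparison theorem and on the finiteness of Hyodo--Kato cohomology. For a general local system we use the following substitute.

\begin{theorem}{\rm (Local finiteness)}\label{finite}
Let $X$ be smooth and partially proper over $K$, and let $\LL$ be any $\Q_p$-local system on $X$. Every point of the Berkovich space of $X$ has a basis of Stein open neighborhoods $U$ such that $H^i_{\text{\rm pro\'et}}(U,\LL\otimes\BB_e)$ and $H^i_{\text{\rm pro\'et}}(U,\LL\otimes\BB_\dr)$ are finite dimensional for all $i$.
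\end{theorem}

$\bullet$ {\em Reduction to differential equations.} We push $\LL$ forward to a polyannulus. Its $(\varphi,\Gamma)$-module then becomes, after a modification along $t=0$, a connection with Frobenius structure.

$\bullet$ {\em Moving the boundary.} We show that the cohomology of this connection does not change when well-chosen radii of the polyannulus are perturbed. The proof is an induction over the faces of the polyannulus, in which each face carries a Gauss--Manin connection with Frobenius structure. A compactness argument then gives Theorem \ref{finite}. The idea of deducing finiteness from the behavior at the boundary goes back to Crew \cite{Cr} and Kedlaya \cite{Ke1}. We use the Christol--Mebkhout theory but no monodromy theorem; for de Rham local systems such theorems were recently proved in \cite{DMY} and \cite{Du}.

$\bullet$ {\em The coherent part.} By Theorem \ref{finite} and the fundamental exact sequence, duality holds as soon as the cohomology of $\LL\otimes\BB_\dr/\BB_\dr^+$ is separated (Theorem \ref{criterion}). This cohomology is computed by a complex of differential operators between vector bundles. We check that they have closed range in cases (a)--(e). In Theorem \ref{counter} the operators are $x\partial_y+4py\partial_x$ and $T\partial_T-\alpha$, with $\alpha$ a $p$-adic Liouville number.

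\subsubsection*{Notation and conventions}
Rigid spaces are separated, taut and countable at infinity. We identify a partially proper variety with its Berkovich space, and ``open'' refers to this topology. This space is locally compact, second countable, and of finite cohomological dimension. Local systems are not assumed to have a lattice. We drop the subscript ``pro\'et''. Until Section \ref{sec-counter} we view all varieties as varieties over $\Q_p$, which does not change arithmetic cohomology. We write $[A\to B]$ for a mapping fiber, $V^*:=\underline{\rm Hom}(V,\Q_p)$ and $\DD(-):={\rm R}\underline{\rm Hom}(-,\Q_p)$.

\section{Functional analysis}
The four lemmas of this section are variants of classical arguments. For the dictionary between classical and solid vector spaces we refer to \cite[Sec.~2]{CGN} and \cite[Sec.~3]{RR}.

\subsection{Fr\'echet complexes}
A {\em Fr\'echet complex} is a bounded below complex of Fr\'echet spaces, viewed in the derived category of solid $\Q_p$-vector spaces. Its cohomology $H^i$ is a Fr\'echet space if and only if the coboundaries are closed; we then call $H^i$ {\em separated}. By the open mapping theorem, a continuous image of a Fr\'echet space in another one is closed if it has finite codimension.

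A {\em product of lines} is a space $\Q_p^S$ with $S$ countable. This class is stable under closed subspaces, separated quotients, Fr\'echet extensions and countable limits. A continuous linear map from a product of lines to a Fr\'echet space has closed image. Indeed, we may assume that it is injective; then its transpose is surjective, so it has a continuous left inverse.

\begin{lemma}\label{ext}
Let $C\to P\to C'$ be a distinguished triangle of Fr\'echet complexes such that all $H^i(P)$ are products of lines. If all $H^i(C')$ are nuclear Fr\'echet (resp.\ products of lines), then so are all $H^i(C)$.
\end{lemma}
\begin{proof}
We have an exact sequence $0\to V\to H^i(C)\to W\to0$, where $V$ is a quotient of $H^{i-1}(C')$ by a closed subspace and $W$ is a product of lines. Let $Z_0$ be the Fr\'echet space of $i$-cocycles of $C$ that map to $0$ in $W$. The coboundaries are the kernel of $Z_0\to V$, so $H:=H^i(C)$ is Fr\'echet. This settles the case of products of lines.

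For nuclearity, given an open lattice $L\subset H$, we need an open lattice $L'$ whose image in $H/p^nL$ is finite for every $n$. Since $V$ is nuclear, we can choose $L'\subset L$ such that this holds for $L'\cap V$. The image of $L'$ in $W$ is an open lattice in a product of lines, so it is finite modulo $p^n$. Hence $L'$ is covered by finitely many translates of $p^nL'+(L'\cap V)$.
\end{proof}

Let $\sK$ be the category of objects represented by bounded above complexes of countable direct sums of Smith spaces. Smith spaces are projective, so $\sK$ is stable under cones and under countable colimits of uniformly bounded above diagrams. It contains the spaces of compact type.

\begin{lemma}\label{dual}
Let $P\in\sK$. If all $H^i(\DD(P))$ are nuclear Fr\'echet, then $H^{-i}(P)$ is of compact type, and each of $H^i(\DD(P))$, $H^{-i}(P)$ is the dual of the other.
\end{lemma}
\begin{proof}
The complex $\DD(P)=P^*$ is a Fr\'echet complex, and its differentials have closed images. By \cite[Th.~3.40]{RR}, $V\mapsto V^*$ is an exact anti-equivalence between Fr\'echet spaces and countable unions of Smith spaces, under which nuclear spaces correspond to spaces of compact type. Apply it to the cocycles and coboundaries of $P^*$.
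\end{proof}

\subsection{Two finiteness lemmas}
Let $B$ be an affinoid $\Q_p$-algebra with noetherian ring of definition $B_0$. A map $V\to W$ of Banach $B$-modules is {\em compact} if, for every $n$, the image of the unit ball $V^\circ$ in $W/p^nW^\circ$ is finitely generated over $B_0$. The next lemma is the argument of Cartan--Serre and Kiehl \cite{Ki}.

\begin{lemma}\label{kiehl}
Let $C_1\to C_2\to C_3$ be maps of complexes of Banach $B$-modules, the first one compact. If $H^i(C_1)$ and $H^i(C_2)$ have the same image in $H^i(C_3)$, then this image is finitely generated.
\end{lemma}
\begin{proof}
Let $Z_k\subset C_k^i$ be the cocycles. By the open mapping theorem, every $z\in Z_2^\circ$ can be written in $C_3$ as $z_1+dc$, with $(z_1,c)$ in a fixed bounded subset of $Z_1\times C_3^{i-1}$. By compactness, the images of these $z_1$ in $Z_2$ lie in $\Phi+pZ_2^\circ$, for a finitely generated $B_0$-module $\Phi\subset Z_2$. Iterating and summing the resulting series, we get $z\in\Phi+dC_3^{i-1}$.
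\end{proof}

Let $X$ be partially proper. A bounded below complex $\sF$ of sheaves on $X$ is {\em locally finite} if every point has a basis of open neighborhoods $U$ with all $H^i(U,\sF)$ finite dimensional. For $Z\subset X$ compact, set $H^i(Z,\sF):=\colim_{U\supset Z}H^i(U,\sF)$.

\begin{lemma}\label{wilder}
Let $\sF$ be locally finite, $U\subset X$ open and $Z\subset U$ compact.
\begin{enumerate}
\item The map $H^i(U,\sF)\to H^i(Z,\sF)$ has finite rank. Hence $H^i(Z,\sF)$ has countable dimension.
\item If the $\rg(U,\sF)$ are represented by Fr\'echet complexes and the restrictions by continuous maps, then $H^i(U,\sF)$ and $H^i_Z(U,\sF)$ are products of lines.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is Wilder's argument, cf.\ \cite[II.17]{Br}. We use induction on $i$. Call $Z$ good if it has a compact neighborhood $Z'\subset U$ such that $H^i(U)\to H^i(Z')$ has finite rank. Every point has a good compact neighborhood, so it suffices to treat the union of two good sets $Z_1,Z_2$. Choose compact neighborhoods $Z_k''$ of $Z_k$ in the interior of $Z_k'$. By Mayer--Vietoris, a subspace of finite codimension of $H^i(U)$ maps to the image of $H^{i-1}(Z_1'\cap Z_2')$ in $H^i(Z_1'\cup Z_2')$. By induction, $H^{i-1}(Z_1'\cap Z_2')\to H^{i-1}(Z_1''\cap Z_2'')$ has finite rank. Hence so has $H^i(U)\to H^i(Z_1''\cup Z_2'')$.

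(2) Exhaust $U$ by opens $U_n\Subset U_{n+1}$. By (1), the systems $\{H^i(U_n)\}_n$ are Mittag-Leffler, and the vector space $H^i(U)$ is the limit of its finite dimensional images $V_n\subset H^i(U_n)$. The cocycles on $U$ that map to $0$ in $V_n$ form a subspace of finite codimension. It is the image of a Fr\'echet space, namely the space of pairs formed by a cocycle and a primitive of its restriction. So it is closed. Hence $H^i(U)$ is separated, and topologically isomorphic to $\lim_nV_n$. For $H^i_Z$, apply Lemma \ref{ext} to $\rg_Z(U)\to\rg(U)\to\rg(U\smallsetminus Z)$.
\end{proof}

\section{Pro-\'etale cohomology with coefficients}
In this section $X$ is smooth, connected and partially proper, of dimension $d$, and $\LL$ is a local system on $X$.

\subsection{Compact supports and traces}
As in \cite{CGN}, cohomology takes values in solid $\Q_p$-vector spaces, and $\rg_c(X,\LL):=\colim_Z\rg_Z(X,\LL)$, with $Z$ compact. We use the trace map
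$$\Tr_X:\rg_c(X,\Q_p(d+1))[2d+2]\to\Q_p$$
of \cite{AGN} and \cite{Li}, which is the geometric trace followed by the Galois trace. We only need two of its properties: it is compatible with open immersions, and it is nonzero on every nonempty open subset.

A smooth dagger affinoid with a local system is given by an affinoid domain $Z$ in a Stein variety $X$ as above. Its cohomology is $\rg(Z,\LL)=\colim_{U\supset Z}\rg(U,\LL)$, and its compactly supported cohomology is $\rg_Z(X,\LL)$.

\subsection{The de Rham complex of a local system}
Let $\nu$ be the projection from the pro-\'etale site to the \'etale site. Following Fontaine \cite{Fo}, set $\O\BB_\pdr:=\O\BB_\dr[\log t]$, with $\sigma(\log t)=\log t+\log\chi(\sigma)$, and $N:=d/d\log t$. Here $\chi$ is the cyclotomic character. Let
$$M:=\nu_*(\LL\otimes\O\BB_\pdr),\qquad F^a\DR(M):=(F^aM\to F^{a-1}M\otimes\Omega^1\to\cdots).$$

\begin{proposition}\label{dR}
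The sheaf $M$ is a vector bundle with an integrable connection, a Griffiths transversal filtration by subbundles, and a nilpotent endomorphism $N$ respecting both. We have $\gr^jM\neq0$ if and only if $-j$ is a Sen weight. If $\LL$ is de Rham, then $M=D_\dr(\LL)$ and $N=0$. For $-\infty\leq a<b\leq\infty$,
$${\rm R}\nu_*(\LL\otimes F^a\BB_\dr/F^b\BB_\dr)\simeq[F^a\DR(M)/F^b\xrightarrow{N}F^a\DR(M)/F^b].$$
\end{proposition}
\begin{proof}
Let $V$ be a small affinoid. By Liu--Zhu \cite[Th.~2.1 and its proof]{LZ}, the cohomology of $\LL\otimes\gr^j\O\BB_\dr$ on the cyclotomic tower over $V$ is a finite projective module placed in degree $0$. This module descends, together with its Galois cohomology, to a finite layer of the tower. The characteristic polynomial of its Sen operator is constant \cite{Shi}, so the generalized kernel is a direct summand. Adjoining $\log t$ kills the higher Galois cohomology, and the invariants become the descent to $V$ of this generalized kernel.

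Thus ${\rm R}\nu_*(\LL\otimes\gr^j\O\BB_\pdr)$ is a vector bundle in degree $0$, nonzero exactly when $-j$ is a weight. This gives the statements about $M$. For finite $a$ and $b$, the formula follows from the filtered Poincar\'e lemma \cite[Cor.~6.13]{Sch} and the exact sequence $0\to\O\BB_\dr\to\O\BB_\pdr\xrightarrow{N}\O\BB_\pdr\to0$. Both sides stabilize as $a\to-\infty$ and $b\to\infty$, which gives the remaining cases.
\end{proof}

These computations are unchanged after taking the product with a profinite set, so they respect the solid structures (cf.\ \cite{Bo}). Set
$$\sC_\LL:=[\DR(M)/F^0\xrightarrow{N}\DR(M)/F^0].$$
For $U\subset X$ open, the fundamental exact sequence gives a distinguished triangle
\begin{equation}\label{triangle}
\rg(U,\LL)\to\rg(U,\LL\otimes\BB_e)\to\rg(U,\sC_\LL).
\end{equation}
The last term is represented by a complex of nuclear Fr\'echet spaces, namely a \v Cech complex for a countable Stein covering.

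Let $\varepsilon=(1,\zeta_p,\dots)$. For an interval $I\Subset(0,\infty)$, let $\BB_I$ be the period sheaf of functions on the part of the Fargues--Fontaine space $Y$ where $v_p([\varepsilon-1])\in I$. Frobenius maps $\BB_{pI}$ isomorphically to $\BB_I$. If $I\cap p^{-1}I$ has nonempty interior, the complex
\begin{equation}\label{phi}
[\rg(U,\LL\otimes t^{-k}\BB_I)\xrightarrow{\varphi-1}\rg(U,\LL\otimes t^{-k}\BB_{I\cap p^{-1}I})]
\end{equation}
computes $\rg(U,\LL\otimes F^{-k}\BB_e)$, for $k\geq0$. For $k=0$ this is $\rg(U,\LL)$. By Proposition \ref{dR}, the sheaf $\LL\otimes\widehat\O(k)$ has no cohomology for $|k|$ large. So, for $k$ large, the terms of \eqref{phi} do not depend on $k$, and \eqref{phi} computes $\rg(U,\LL\otimes\BB_e)$. Likewise $\BB_\dr$ can be replaced by $t^{-k}\BB_\dr^+/t^k\BB^+_\dr$. Using countable affinoid perfectoid coverings, we see that all these cohomologies are represented by Fr\'echet complexes, with continuous restriction maps.

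\subsection{Charts}
A {\em box} is a product of bounded intervals. Let $v$ be the valuation normalized by $v(\varepsilon-1)=1$ on the tilt. For a box $\Lambda\subset\R^d$, let $A(\Lambda)$ be the polyannulus $\{(v(T_i))_i\in\Lambda\}$. A {\em chart} is an open subset $W=f^{-1}(A(\Lambda))$ of $X$, where $\Lambda$ is an open box with rational vertices and $f$ is a finite \'etale map from an affinoid domain of $X$ to $A(\overline\Lambda)$. The following is a variant of a result of Achinger \cite[Prop.~6.6.1]{Ac}.

\begin{lemma}\label{chart}
Charts form a basis of the topology of $X$.
\end{lemma}
\begin{proof}
Let $V$ be a small affinoid neighborhood of $x\in X$ on which $\Omega^1$ has a basis $dg_1,\dots,dg_d$, with $|g_i|<1$. Choose a finite map $(y_1,\dots,y_d)$ from $V$ to the closed unit polydisc. Since $X$ has no boundary, $x$ reduces to a closed point of the reduction of $V$. Replacing each $y_i$ by a monic integral polynomial in $y_i$, we may therefore assume $|y_i(x)|<1$.

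Set $T_i:=y_i^{p^n}+g_i$. The map $(T_i)_i$ to the unit polydisc is finite, because its reduction is finite \cite[6.3.5]{BGR}. It is \'etale for $n$ large, because $dT_i$ tends to $dg_i$. If $T_i(x)=0$, replace $T_i$ by $T_i+p$. Now take $\Lambda=(0,c)^d$ with $c$ a large integer.
\end{proof}

\section{$(\varphi,\Gamma)$-modules on polyannuli}
We describe the cohomology of a polyannulus by means of vector bundles on a rigid space of dimension $d+1$, and we deduce the derived duality.

\subsection{Notation}
Set $q:=[\varepsilon]$, $\pi:=q-1$, $t:=\log q$. Adjoining $\mu_{p^\infty}$ and the $T_i^{1/p^\infty}$ gives a perfectoid cover $A(\Lambda)_\infty$ of $A(\Lambda)$, with group $\Gamma=\Delta\rtimes\Z_p^\times$, where $\Delta=\Z_p^d$. Let $z_i:=[T_i^\flat]$. The generator $\gamma_i$ of $\Delta$ multiplies $z_i^\alpha$ by $q^\alpha$, and $\Z_p^\times$ acts on $q$ through $\chi$ and fixes the $z_i$.

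Let $Q\subset\R^{d+1}$ be an increasing union of compact rational polytopes. We denote by $\O(Q)$ the ring of Laurent series $\sum a_m\pi^{m_0}z_1^{m_1}\cdots z_d^{m_d}$ over $\Q_p$ such that $v_p(a_m)+m\cdot x\to\infty$ for every $x\in Q$. The minimum of these numbers is the Gauss valuation $w_x$. Let $Y(Q)$ be the corresponding quasi-Stein space. We write $(\Lambda,I)$ for the truncated cone $\{(\rho,\rho\lambda):\rho\in I,\ \lambda\in\Lambda\}$. If $pI\subset(0,1)$, then $\varphi:\O(\Lambda,pI)\to\O(\Lambda,I)$ is finite \'etale. The Lie algebra of $\Gamma$ acts on these rings through
$$\nabla_0=t(1+\pi)\partial_\pi,\qquad\nabla_i=t\theta_i,\qquad\theta_i:=z_i\partial_{z_i}\quad(1\leq i\leq d),$$
and $[\nabla_0,\nabla_i]=\nabla_i$.

Suppose that $\Lambda$ and $I\subset(0,1)$ are compact and rational. The ring $\widetilde\O:=\BB_I(A(\Lambda)_\infty)$ has the same description as $\O(\Lambda,I)$, with $[\varepsilon-1]$ in place of $\pi$ and with exponents in $\Z[1/p]$. We equip it with the $\Gamma$-invariant valuation
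$$\val:=\min_{\rho\in I,\,\lambda\in\Lambda}\rho^{-1}w_{(\rho,\rho\lambda)}.$$
For an operator $u$, $\val(u)\geq c$ means $\val(ux)\geq\val(x)+c$ for all $x$. For $n_0,\dots,n_d\in\N\cup\{\infty\}$ with $n_0\geq n_i$, let $\O_{(n_0,\dots,n_d)}\subset\widetilde\O$ be the closed subalgebra generated by the $(q^{1/p^{k}}-1)^{\pm1}$, $k\leq n_0$, and the $z_i^{\pm1/p^{k}}$, $k\leq n_i$. It is stable under $\Gamma$. We have $\O_n:=\O_{(n,\dots,n)}=\varphi^{-n}\O(\Lambda,p^{-n}I)$.

\subsection{Decompletion}
Results of the following kind are due to Cherbonnier--Colmez \cite{CC}, Andreatta--Brinon \cite{AB} and Kedlaya--Liu \cite{KL2}. We prove the version that we need by the same Tate--Sen method. Let $\gamma_{i,n}:=\gamma_i^{p^n}$ for $i\geq1$, and $\gamma_{0,n}:=1+p^n\in\Z_p^\times$.

\begin{lemma}\label{TS}
Let $\O'\subset\O''$ be two of the above rings that differ only in the $j$-th index, equal to $n$ and $\infty$ respectively, and let $\gamma:=\gamma_{j,n}$. Let $\delta>0$. If $n$ is large in terms of $\delta$, there is a $\gamma$-stable decomposition of $\O'$-modules $\O''=\O'\oplus R$ whose projections have $\val\geq-\delta$. Moreover $\val(\gamma-1)\geq1-\delta$ on $\O'$, and $\gamma-1$ has an inverse on $R$ with $\val\geq-\frac1p-\delta$.
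\end{lemma}
\begin{proof}
For $j\geq1$, take for $R$ the closed span of the monomials whose exponent $\alpha$ in $z_j$ is not in $p^{-n}\Z$. On such a monomial $\gamma-1$ acts by the unit $q^{p^n\alpha}-1$, of valuation $\leq1/p$.

Let $j=0$. The finite products $\pi^m\prod_{k\geq1}(q^{1/p^k}-1)^{a_k}$, with $m\in\Z$ and $0\leq a_k<p$, have leading terms $[\varepsilon-1]^s$, where $s$ runs once through $\Z[1/p]$. So, multiplied by the monomials in the $z_i$, they form an orthogonal basis. Those with $m=0$ have valuation in $[0,1)$, and they span the same $\Z_p$-module as the $q^\alpha$, $\alpha\in\Z[1/p]\cap[0,1)$. Hence the decomposition $\O''=\widehat\bigoplus_{0\leq\alpha<p^{-n}}\O'q^\alpha$ distorts $\val$ by at most $p^{-n}$ for $n=0$, and then for all $n$ by applying $\varphi^{-n}$. Let $R$ be the part with $\alpha\neq0$. On $\O'$ we have $\val(\gamma-1)\geq1-p^{-n}$, since $(\gamma-1)q^{1/p^n}=\pi q^{1/p^n}$.

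The module $R$ is the completed sum, over $m>n$ and $0<a<p$, of the $\gamma$-stable subspaces $\O_{(m-1,n_1,\dots,n_d)}q^{a/p^m}$. Let $\gamma':=\gamma^{p^{m-1-n}}$. Then $\gamma'-1$ acts on the coefficient of $q^{a/p^m}$ by $(q^{u/p}-1)\gamma'+(\gamma'-1)$, for some $u\in\Z_p^\times$. The first term dominates. So $\gamma'-1$, and hence its factor $\gamma-1$, has an inverse with $\val\geq-1/p$ on this subspace.
\end{proof}

\begin{proposition}\label{decompletion}
Let $\LL$ be a local system on $A(\Lambda_0)$, where $\Lambda_0$ is a compact rational box. For some $r>0$, there is a vector bundle $D$ on $Y(\Lambda_0,(0,r))$ with an action of $\Gamma$, locally analytic on each compact truncated cone, and an equivariant isomorphism $\varphi^*D\simeq D$ over $(0,r/p)$. For all $k\in\Z$, $\Lambda\subset\Lambda_0$ and $I\Subset(0,r)$, open or compact rational, it satisfies
$$\rg(\Gamma,t^kD(\Lambda,I))\xrightarrow{\sim}\rg(A(\Lambda),\LL\otimes t^k\BB_I).$$
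Up to decreasing $r$, the bundle $D$ and these maps are compatible with tensor products and duals.
\end{proposition}
\begin{proof}
Fix a compact rational interval $I=[a,p^2a]\subset(0,1)$. The sections of $\LL\otimes\BB_I$ on $A(\Lambda_0)_\infty$ form a finite projective $\widetilde\O$-module $\widetilde D$, and $\rg(\Gamma,\widetilde D)$ computes the cohomology of $\LL\otimes\BB_I$ \cite[Ch.~8--9]{KL1}.

\smallskip
$\bullet$ {\em Descent of the module.} We make the indices $j=1,\dots,d,0$ finite, in this order. Let $D''$ be the module over $\O''$ obtained so far. By approximation of idempotents, $D''\simeq e(\O'')^m$, where $e$ has entries in $\O'$ for $n$ large. Write $D''=V_0\oplus V_1$, with $V_0=e(\O')^m$ and $V_1=eR^m$.

The element $\gamma=\gamma_{j,n}$ acts by $x\mapsto G_\gamma\gamma(x)$, where both $G_\gamma$ and $\gamma(e)$ tend to $e$ as $n\to\infty$. So, up to operators that tend to $0$, $\Theta:=\gamma-1$ agrees with the coordinatewise operator $\gamma-1$, and the latter commutes with $e$. By Lemma \ref{TS}, for $n$ large, the block matrix $\left(\begin{smallmatrix}\Theta_{00}&\Theta_{01}\\\Theta_{10}&\Theta_{11}\end{smallmatrix}\right)$ of $\Theta$ satisfies
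\begin{equation}\label{block}
\val(\Theta_{00})\geq\tfrac45,\qquad\Theta_{11}\text{ is bijective},\qquad\val(\Theta_{11}^{-1})\geq-\tfrac35,
\end{equation}
and $\Theta_{01}$, $\Theta_{10}$ are as small as we wish. By contraction, the equation
$$h=\Theta_{11}^{-1}(h\Theta_{00}+h\Theta_{01}h-\Theta_{10})$$
has a small solution $h:V_0\to V_1$. Its graph $D'$ is $\Theta$-stable. We have $\val(\Theta)\geq\frac45$ on $D'$ and $\val(\Theta^{-1})\geq-\frac35$ on $D''/D'$. Therefore
\begin{equation}\label{slow}
D'=\{x\in D'':\ \val(\Theta^kx)-\tfrac45k\text{ is bounded below}\}.
\end{equation}
By the twisted Leibniz rule, $D'$ is an $\O'$-module. Let $e_l$ be the columns of $e$. The $\O'$-linear map $V_0\to D'$, $(x_l)_l\mapsto\sum_lx_l(e_l+h(e_l))$, is close to the inclusion of $V_0$ in $D''$. So it is bijective, and so is its $\O''$-linear extension. Thus $D'$ is finite projective and $D'\otimes_{\O'}\O''=D''$.

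We check that $D'$ is $\Gamma$-stable. By \eqref{slow}, it suffices to see that, for $g\in\Gamma$, the operator $g\gamma g^{-1}-1$ preserves $D'$ and has $\val\geq\frac45$ on it. For $j\geq1$ this is clear, as $g\gamma g^{-1}\in\gamma^{\Z_p}$. For $j=0$ we may take $g\in\Delta$, and then $g\gamma g^{-1}=g^{-p^n}\gamma$. By the previous steps, the $\nabla_i=\log\gamma_i$ are bounded operators on $D''$. They preserve $D'$, by \eqref{slow} and the relation $\Theta\nabla_i=\nabla_i(\chi(\gamma)\gamma-1)$. For $n$ large, $g^{-p^n}$ is the exponential of a small linear combination of the $\nabla_i$, and the claim follows.

After the last step we extend scalars to $\O_n$. We get a model $D_n$ of $\widetilde D$, for all large $n$. The action of $\Gamma$ on $D_n$ is continuous in operator norm, hence locally analytic.

\smallskip
$\bullet$ {\em Descent of the cohomology.} Filter $\widetilde D/D_n$ by changing the indices $j=1,\dots,d,0$ from $\infty$ to $n$, one at a time. We can now use the same $e$ and $G_\gamma$ for all large $n$. As in \eqref{block}, on the $j$-th graded piece $\gamma_{j,n}-1$ has an inverse with $\val\geq-\frac35$. For $j\geq1$ this kills the cohomology of $\Delta$. For $j=0$, consider the Koszul complex of $p^n\Delta$. The element $\gamma_{0,n}$ acts on its terms through the given action, multiplied by products of the operators $((\gamma_{i,n}^{1+p^n}-1)/(\gamma_{i,n}-1))^{\pm1}$. These tend to $1$ as $n\to\infty$, so $\gamma_{0,n}-1$ is bijective on this complex. Hence $\rg(\Gamma,D_n)\simeq\rg(\Gamma,\widetilde D)$ for $n$ large.

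The estimates persist when $\Lambda_0$ and $I$ are shrunk. They also persist after twisting by $\chi^k$, since $\chi(\gamma_{0,n})^k\equiv1\bmod p^n$.

\smallskip
$\bullet$ {\em Gluing.} The second step, applied in degree $0$ to internal Homs, shows that every equivariant map between such modules descends to $\O_n$ for $n$ large. This applies to Frobenius and to the maps expressing compatibility with tensor products and duals. So the $\O(\Lambda_0,p^{-n}I)$-modules $\varphi^n(D_n)$ glue to a bundle $D$. The comparison for general $(\Lambda,I)$ follows by Mayer--Vietoris and passage to the limit.
\end{proof}

\subsection{Derived duality}
As mentioned in the introduction, the next result is essentially contained in \cite{ALM}. We give a direct proof for the cohomology and the trace defined above.

\begin{proposition}{\rm (Derived duality)}\label{derived}
Let $X$ be smooth of dimension $d$, and let $\LL$ be a local system on $X$.
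\begin{enumerate}
\item If $X$ is partially proper, then $\rg_c(X,\LL^\sharp)\in\sK$ and $\rg(X,\LL)\xrightarrow{\sim}\DD(\rg_c(X,\LL^\sharp)[2d+2])$.
\item If $X$ is a dagger affinoid, the same holds with $\rg$ and $\rg_c$ exchanged.
\end{enumerate}
\end{proposition}
\begin{proof}
For $Z$ compact in a partially proper $X$, the triangles $\rg_c(X\smallsetminus Z)\to\rg_c(X)\to\rg(Z)$ and $\rg_Z(X)\to\rg(X)\to\rg(X\smallsetminus Z)$ reduce (2) to (1). Along an open hypercovering, $\rg$ is a limit and $\rg_c$ is a colimit. So it suffices to prove (1), together with the vanishing of $H^i_c$ for $i>2d+2$, on a countable basis of open sets.

\smallskip
$\bullet$ {\em Polyannuli.} Let $X=A(\Lambda)$, with $\Lambda$ open and $\LL$ defined on $A(\overline\Lambda)$. The assignment $\Lambda'\times I\mapsto\rg(A(\Lambda'),\LL\otimes\BB_I)$ defines a sheaf on $\Lambda\times(0,\infty)$. By Frobenius it descends to a sheaf $\sG_\LL$ on $\Sigma:=\Lambda\times(0,\infty)/p^\Z$. By \eqref{phi}, the cohomology of $\sG_\LL$, with or without compact supports, is that of $\LL$, compatibly with products. We may therefore work locally on $\Sigma$.

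A small box in $\Sigma$ lifts to an open truncated cone $Q=(\Lambda',I)$ with $I\Subset(0,r)$. The form $d\log(1+\pi)\wedge d\log z_1\wedge\dots\wedge d\log z_d$ identifies $\Omega^{d+1}_{Y(Q)}$ with $\O(1)$. By Proposition \ref{decompletion},
$$\rg(Q,\sG_\LL)\simeq\rg(\Gamma,D(Q)),\qquad\rg_c(Q,\sG_{\LL^\sharp})\simeq\rg(\Gamma,V(d))[-d-1],$$
where $V:=\rg_c(Y(Q),D^\vee\otimes\Omega^{d+1})[d+1]$. By Serre duality for Stein spaces \cite[Sec.~5]{AGN}, $V$ is a space of compact type in degree $0$, and $\DD(V)=D(Q)$. By Lazard \cite{La}, $\Gamma$ is a rational Poincar\'e duality group of dimension $d+1$, and $H^{d+1}(\Gamma,\Q_p(d))=\Q_p$. So $\rg_c(Q,\sG_{\LL^\sharp})$ belongs to $\sK$ and lives in degrees $\leq2d+2$. Moreover the cup product, followed by a linear form $\tau_Q$ on $H_c^{2d+2}(Q,\sG_{\Q_p(d+1)})$, gives the required duality on $Q$. The forms $\tau_Q$ are compatible with shrinking $Q$.

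Taking $\LL=\Q_p$, we see that the space of all linear forms on this group is $\O(Q)^\Gamma\tau_Q=\Q_p\tau_Q$. So $\Tr_X$ restricts to $c_Q\tau_Q$, where $c_Q\in\Q_p$ does not change when $Q$ is shrunk. Since $\Sigma$ is connected, the $c_Q$ are all zero or all nonzero. The groups $H_c^{2d+2}(Q)$ generate $H_c^{2d+2}(\Sigma)$, because this is the top degree, and $\Tr_X\neq0$. Hence the $c_Q$ are nonzero, as required.

\smallskip
$\bullet$ {\em Charts.} Let $f:W\to A(\Lambda)$ be a chart. Applying the above to $f_*\LL$, we get the duality on $W$ for the linear form $\Tr_{A(\Lambda)}\circ f_*$. The case $\LL=\Q_p$ shows that $\Tr_W$ is the product of this form with an element of $H^0(W,\Q_p)$. This element is invertible, because $\Tr_W$ is nonzero on each connected component. We conclude by Lemma \ref{chart}.
\end{proof}

\section{Differential equations on cones}
The goal of this section is Proposition \ref{faces}, which allows us to move the boundary of a polyannulus without changing cohomology.

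\subsection{Review of ordinary differential equations}
Let $E$ be a complete extension of $\Q_p$, let $F$ be the completion of $E(z)$ for a Gauss valuation, and let $\theta=z\partial_z$. A $\theta$-module $V$ of rank $m$ over $F$ has intrinsic subsidiary radii $p^{-f_1}\leq\dots\leq p^{-f_m}\leq1$. It has a functorial decomposition $V=V_+\oplus V_0$, where the $f_l$ are positive on $V_+$ and zero on $V_0$ \cite[Ch.~10]{Ke2}. We use the following results.

\begin{enumerate}[label=(D\arabic*)]
\item \cite[Ch.~10]{Ke2} Let $V'$ be the pullback of $V$ by $z\mapsto z^p$. Then $f_1(V')\leq\max(f_1(V)/p,f_1(V)-1)$. If $f_1(V)<1$, then $f_l(V')=f_l(V)/p$ for all $l$.
\item (Kedlaya--Xiao \cite[Sec.~2.2--2.3]{KX}) Consider a $\theta$-module on an open annulus, either over $E$ with coordinate $z$, or over $F$ with a coordinate killed by $\theta$. As functions of the valuation of the coordinate, the sums $f_1+\dots+f_l$ are convex and piecewise affine, with slopes in $\frac1{m!}\Z$. If $f_1+\dots+f_l$ is affine and $f_l>f_{l+1}$ everywhere, the module has a direct sum decomposition separating the first $l$ radii from the others.
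\item (Dwork--Robba \cite[Ch.~18]{Ke2}) If $V=V_0$, the operator $\binom\theta k$ has norm $O(k^{m-1})$.
\end{enumerate}
By (D3) and the Mahler expansion, $u(\theta)$ is defined on $V_0$ for every locally analytic function $u$ on $\Z_p$. Let $G$ be a free $\theta$-module on a closed annulus of positive width over $E$, with $f_1=0$ everywhere. A tuple $a\in\Z_p^m$ is an {\em exponent} of $G$ if there are vectors $g_{k,j}$ in the image of ${\bf1}_{a_j+p^k\Z_p}(\theta)$, for $k\geq1$ and $1\leq j\leq m$, and a constant $c$, such that $w(g_{k,j})\geq-ck$ and $w(g_{k,1}\wedge\dots\wedge g_{k,m})\leq ck$ for all Gauss valuations $w$ of the annulus. This is Dwork's definition, up to rescaling the vectors.
\begin{enumerate}[label=(D\arabic*),start=4]
\item (Christol--Mebkhout, Dwork \cite[Ch.~13]{Ke2}) Any two exponents $a,a'$ are weakly equivalent: there are permutations $\sigma_k$ such that $a_{\sigma_k(j)}-a'_j$ is congruent modulo $p^k$ to an integer of size $O(k)$. Suppose that a module with $f_1=0$ on an open annulus has a rational exponent on some closed subannulus. Then it has a basis in which $\theta$ acts by a constant matrix with eigenvalues in $\Z_{(p)}$.
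\end{enumerate}

\subsection{Moving one radius}
We work with the variables $\pi,z_1,\dots,z_n$, and set $z:=z_n$, $\theta:=\theta_n$.

\begin{proposition}\label{key}
Let $S\times C$ be a nonempty open box, with $C$ an interval. Let $H$ be a vector bundle on $Y(S\times C,(0,r))$ with a $\theta$-module structure, and with an isomorphism $\varphi^*H\simeq H$ over $(0,r/p)$ such that $\theta\varphi=p\varphi\theta$. After shrinking $S\times C$ to a suitable nonempty open box and decreasing $r$, the following holds. For all open boxes $S'\times C''\subset S'\times C'\subset S\times C$ and all open intervals $I\Subset(0,r)$, the operator $\theta$ is bijective on
$$H(S'\times C'',I)/H(S'\times C',I).$$
\end{proposition}
\begin{proof}
Let $P$ be the cone $(S\times C,(0,r))$. For $x\in P$, let $F_x$ be the completion of $\Q_p(\pi,z_1,\dots,z_n)$ for $w_x$, and set $f_l(x):=f_l(H\otimes F_x)$ and $s_l:=f_1+\dots+f_l$. We denote by $b$ the point obtained from $x$ by forgetting the last coordinate. The {\em fiber} over $b$ is an annulus with coordinate $z$ over the Gauss field of $b$.

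\smallskip
(i) {\em The radii are linear on a subcone.} The function $s_l$ is convex along every line with rational direction. For the direction of $z$ this is the first case of (D2). For any other direction, make a monomial change of the other variables, extract a root of one of them, and multiply $z$ by a power of this root. These operations change neither $\theta$ nor the radii, and they reduce us to the second case of (D2). A function that is convex along coordinate lines is continuous, so $s_l$ is convex.

After shrinking the box, $f_1$ is bounded on a fundamental domain for $x\mapsto x/p$. By (D1), after decreasing $r$, we have $f_1<1$, and then $s_l(x/p)=s_l(x)/p$. A convex function with this property is linear on each ray. Choose a point at which all the $s_l$ are differentiable. Their one-sided partial derivatives are continuous at this point by convexity, and they lie in a discrete set by (D2). So they are constant nearby. Shrinking the box, we may assume that all $f_l$ are linear on $P$. Each $f_l$ is then either zero or everywhere positive.

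\smallskip
(ii) {\em Decomposition.} Let $Q\subset P$ be open and convex, and let $H'$ be a $\theta$-module on $Y(Q)$ whose functions $f_l$ are linear. We claim that $H'=H'_+\oplus H'_0$, compatibly with the decompositions over the $F_x$. We follow the method of \cite[Sec.~3]{KX}. By uniqueness we may assume that ${\rm End}(H')$ is a direct summand of a free module. Let $g_x\in F_x$ be a coordinate of the projector onto $(H'\otimes F_x)_0$. By (D2), along each coordinate line the $g_x$ come from a single analytic function on an annulus over the Gauss field of the remaining variables.

Let $x$ be rational. After a finite extension of scalars, with residue field $\kappa$, and a rescaling of the variables, $w_x$ becomes the unit Gauss valuation. Normalize $g_x$ to have norm $1$. Its reduction is a rational function over $\kappa$ that is a Laurent polynomial in each variable separately. So it is a Laurent polynomial. We subtract a lift and iterate. Since the valuation is discrete, $g_x\in\O(\{x\})$.

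The Laurent series obtained at two rational points of a coordinate line coincide. Any two rational points of $Q$ are joined by a chain of such segments. Hence the $g_x$ come from a single element of $\O(Q)$. This gives a horizontal projector on $H'$. Its image and kernel have the required radii at rational points, hence everywhere by continuity.

In particular $H=H_+\oplus G$, with $G:=H_0$ stable under $\varphi$. The operator $\theta$ is bijective on $H_+(Q)$. Indeed, it is injective on $H_+\otimes F_x$. For $h\in H_+(Q)$, the claim splits the extension $H_+\oplus\O e$ defined by $\theta e=h$, so $h\in\theta H_+(Q)$. It remains to treat $G$. Let $m$ be its rank.

\smallskip
(iii) {\em The exponents are rational.} We run Dwork's construction in a family; for relative exponents see also \cite{Wa}. Fix $x_0\in P$, lying over $b_0$, and a compact rational polytope $Q\subset P$ with $x_0$ and $x_0/p$ in its interior. Embed $G(Q)$ as a direct summand of a free module, so that $w_x$ is defined on $G(Q)$ and on its determinant. By (D3) at the vertices of $Q$, the projectors
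$${\bf1}_{a+p^k\Z_p}(\theta)=p^{-k}\sum_{\zeta^{p^k}=1}\zeta^{-a}\sum_{i\geq0}(\zeta-1)^i\tbinom\theta i$$
have norm $p^{O(k)}$ on $G(Q)$. Choose $g_1,\dots,g_m\in G(Q)$ with nonzero exterior product. For $a\in\Z_p^m$, set $g_{k,j}:={\bf1}_{a_j+p^k\Z_p}(\theta)g_j$ and $\delta_k:=g_{k,1}\wedge\dots\wedge g_{k,m}$. The element $\delta_k$ is the sum of the $\delta_{k+1}$ over all choices of the next digits of the $a_j$. So we can choose $a$ such that $w_{x_0}(\delta_k)$ is nonincreasing in $k$.

The function $x\mapsto w_x(\delta_k)$ is concave, is $\geq-O(k)$ on $Q$, and is bounded above at the interior point $x_0$. Hence it is $O(k)$ on $Q$. So $a$ is an exponent of $G$ on small annuli around $x_0$ and around $x_0/p$ in their fibers. Applying $\varphi$ to the $g_{k,j}$, we see that $pa$ is also an exponent around $x_0/p$. Iterating the congruences of (D4) $m!$ times, we find that $(p^{m!}-1)a_j$ is congruent modulo $p^k$ to an integer of size $O(k)$. These integers are eventually independent of $k$, so $a_j\in\Q$.

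By (D4), on every fiber, $G$ has a basis in which $\theta$ acts by a constant matrix $\Phi$ with eigenvalues in $\Z_{(p)}$.

\smallskip
(iv) {\em Conclusion.} Shrink the box once more, so that $Q':=(S'\times C',I)$ lies in a compact polytope on which $G$ is a direct summand of a free module. Let $Q'':=(S'\times C'',I)$. Looking at Laurent coefficients, we see that a section of $G$ over $Q''$ extends to $Q'$ as soon as it does so on each fiber. On a fiber, we have
$$u(\theta)\sum\nolimits_ic_iz^i=\sum\nolimits_iu(i+\Phi)c_iz^i,$$
and $i+\Phi$ is invertible for almost all $i$, with inverse of polynomial growth in $|i|$. So, if $g\in G(Q'')$ and $\theta g$ extends to $Q'$, then $g$ extends. This is the injectivity.

For the surjectivity, let $u_k$ be the function $y\mapsto y^{-1}$ on $\Z_p\smallsetminus p^k\Z_p$, extended by $0$. For $g\in G(Q'')$, the elements $u_k(\theta)g$ and ${\bf1}_{p^k\Z_p}(\theta)g$ belong to $G(Q'')$ by (D3). By the formula above, they form Cauchy sequences for every $w_x$, $x\in Q''$. So they converge in $G(Q'')$, say to $h$ and $g_0$. The same formula gives $g=\theta h+g_0$ and $\theta^mg_0=0$. By the injectivity, $g_0\in G(Q')$.
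\end{proof}

\subsection{Moving all the radii}
A nonzero polynomial over $\Q_p$ is {\em nonresonant} if no two of its roots differ by a nonzero integer.

\begin{definition}
An {\em $F$-connection} on an open box $\Lambda\subset\R^n$ is a vector bundle $H$ on $Y(\Lambda,(0,r))$, for some $r>0$, with:
\begin{enumerate}
\item commuting operators $\nabla_0,\theta_1,\dots,\theta_n$ satisfying the Leibniz rule, such that $h(\nabla_0)H\subset tH$ for a nonresonant polynomial $h$;
\item an isomorphism $\varphi^*H\simeq H$ over $(0,r/p)$ such that $\nabla_0\varphi=\varphi\nabla_0$ and $\theta_i\varphi=p\varphi\theta_i$.
\end{enumerate}
\end{definition}

A system of {\em collars} in an open box $\Lambda_0\subset\R^d$ consists of nonempty open intervals $C_i^-<C_i^+$, relatively compact in the $i$-th side of $\Lambda_0$, for $1\leq i\leq d$. An open box is {\em long} if its $i$-th side has one endpoint in $C_i^-$ and the other in $C_i^+$, for each $i$.

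\begin{proposition}\label{faces}
Let $H$ be an $F$-connection on $\Lambda_0$. Every system of collars can be shrunk, and $r$ decreased, so that
$$\Kos(\theta_1,\dots,\theta_d;H(\Lambda,I))\to\Kos(\theta_1,\dots,\theta_d;H(\Lambda',I))$$
is a quasi-isomorphism for all long boxes $\Lambda'\subset\Lambda$ and all open intervals $I\Subset(0,r)$.
\end{proposition}
\begin{proof}
Let $J\subset\{1,\dots,d\}$, and let $S=\prod_{j\in J}C_j^\pm$, for any choice of signs. For an open box $S'\subset S$ and a long box $\Lambda$ in the remaining coordinates, set
$$\Kos_J(S',\Lambda,I):=\Kos((\theta_i)_{i\notin J};H(S'\times\Lambda,I)).$$
We show, by descending induction on $J$, that after shrinking the collars and $r$:
\begin{itemize}
\item[(A$_J$)] restriction to a smaller long box $\Lambda'$ is a quasi-isomorphism;
\item[(B$_J$)] there are $F$-connections $H^s_J$ on $S$ such that $H^s\Kos_J(S',\Lambda,I)=H^s_J(S',I)$, compatibly with the restrictions and the operators.
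\end{itemize}
Both properties persist under further shrinking, and we shrink only finitely many times. They are trivial for $J=\{1,\dots,d\}$, and (A$_\emptyset$) is the proposition.

\smallskip
$\bullet$ {\em Proof of {\rm(A$_J$)}.} It suffices to move one endpoint, say to pass from the side $(a,b)$ to $(a,b')$ in a direction $i\notin J$, with $b'<b$ in $C_i^+$. Choose $c<b'$ in $C_i^+$. By Mayer--Vietoris for $(a,b)=(a,b')\cup(c,b)$, we may compare $(c,b)$ with $(c,b')$ instead. Over these intervals, $\Kos_J$ is the fiber of $\theta_i$ on $\Kos_{J\cup\{i\}}$. So it is enough to apply Proposition \ref{key} to each of the $H^s_{J\cup\{i\}}$ in turn.

\smallskip
$\bullet$ {\em Coherence.} Let $V$ be the space of sections of a vector bundle on some $Y(Q)$, and let $f$ be the product of a monomial and a power of $p$. Let $V'$ be the space of sections on the locus $|f|\leq1$. Then
$$0\to V\langle y\rangle\xrightarrow{y-f}V\langle y\rangle\to V'\to0$$
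is exact, and $V\mapsto V\langle y\rangle$ is an exact functor on Fr\'echet spaces. So {\em cutting} by $|f|\leq1$ preserves the exactness of a complex of such spaces whose differentials are continuous and commute with $f$.

Let $R$ be a compact rational truncated cone in the base $(S',I)$. It is obtained by finitely many cuts. Let $\Kos_J(R,\Lambda)$ be the resulting complex of $\O(R)$-modules. By (A$_J$), its cohomology does not depend on $\Lambda$. Between the complexes attached to long boxes $\Lambda'\Subset\Lambda$ we can insert Banach complexes attached to compact boxes, with $\O(R)$-compact transition maps. By Lemma \ref{kiehl}, the cohomology is finitely generated over $\O(R)$.

Choose a quasi-isomorphism to $\Kos_J(R,\Lambda)$ from a bounded above complex of finite free $\O(R)$-modules. Cutting its cone, we see that the cohomology commutes with the flat base change $\O(R)\to\O(R')$, for $R'\subset R$. We get coherent sheaves $H^s_J$ on $Y(S,(0,r))$, equipped with $\nabla_0$ and the $\theta_j$, $j\in J$. Passing to the limit over $R$, and using Kiehl's Theorem B, we obtain the formula in (B$_J$).

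\smallskip
$\bullet$ {\em Local freeness.} We use nonresonance in the same way as in Steenbrink's theorem on degenerations. Write $V:=H^s_J(R)$. The operator $h(\nabla_0)$ kills $\Kos_J/t$. By the long exact sequence for multiplication by $t$, $h(\nabla_0)$ kills $V/tV$ and $h(\nabla_0+1)$ kills $V[t]$.

Suppose $V[t]\neq0$. By Artin--Rees, there is a largest $k\geq0$ with $V[t]\cap t^kV\neq0$. This module embeds in $t^kV/t^{k+1}V$, so it is killed by both $h(\nabla_0+1)$ and $h(\nabla_0-k)$. These polynomials are coprime, a contradiction. So $V$ has no $t$-torsion. Now $H_J^s$ has a connection away from $t=0$, and $H_J^s/t$ has a connection on the smooth divisor $t=0$. Both are therefore locally free, and so is $H_J^s$.

\smallskip
$\bullet$ {\em Frobenius.} The maps $p^s\varphi$ in degree $s$ define a semilinear map of Koszul complexes. Its linearization over the base is the pullback along the finite \'etale map $z_i\mapsto z_i^p$, $i\notin J$. The trace splits it. So $\varphi^*H^s_J\to H^s_J$ is a split injection between vector bundles of the same rank, hence an isomorphism. This proves (B$_J$).
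\end{proof}

\section{Arithmetic Poincar\'e duality}
We first prove Theorem \ref{finite}. We then reduce duality to a statement about $\sC_\LL$, which we check in each case of Theorem \ref{main}.

\subsection{Local finiteness}
\begin{proof}[Proof of Theorem \ref{finite}]
By Lemma \ref{chart} and finite \'etale pushforward, we may assume that $\LL$ lives on $A(\overline\Lambda_0)$ and that the given point lies in $A(\Lambda_0)$, with $\Lambda_0$ open. It suffices to find an open box $\Lambda\subset\Lambda_0$ such that $A(\Lambda)$ contains the point and has finite dimensional cohomology. Let $D$ be as in Proposition \ref{decompletion}.

\smallskip
$\bullet$ {\em Removing the resonances.} We modify $D$ as in the constructions of Deligne's canonical extension and of Berger's ${\bf N}_\dr$ \cite{Be}. The operator $\nabla_0$ on $D/tD$ is the Sen operator, so its eigenvalues are constant. For $i\geq1$, $\nabla_i$ maps the generalized eigenspace for $\alpha$ to that for $\alpha+1$.

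Suppose that a class modulo $\Z$ contains several eigenvalues, and let $\alpha$ be the smallest. The sum of the generalized eigenspaces for the eigenvalues not conjugate to $\alpha$ is stable under $\varphi$ and all the $\nabla_i$. Its preimage in $D$ is a vector bundle for which $\alpha$ and its conjugates have increased by $1$. After finitely many steps we get $H\subset D$, with $H[1/t]=D[1/t]$ and nonresonant eigenvalues. Then $\nabla_iH\subset tH$ for $i\geq1$. So $H$, with $\theta_i:=t^{-1}\nabla_i$, is an $F$-connection.

\smallskip
$\bullet$ {\em Independence of the box.} Choose collars on both sides of the coordinates of our point, and shrink them as in Proposition \ref{faces}. Let $V(\Lambda)$ be either $D(\Lambda,I)[1/t]$ or $(\lim_kD(\Lambda,I)/t^k)[1/t]$. By Proposition \ref{faces}, the complex
$$\Kos(\nabla_1,\dots,\nabla_d;V(\Lambda))\simeq\Kos(\theta_1,\dots,\theta_d;V(\Lambda))$$
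does not depend on the long box $\Lambda$, up to quasi-isomorphism.

We have $\nabla_i=(\gamma_i-1)\cdot\frac{\log\gamma_i}{\gamma_i-1}$, where all the factors act on $V(\Lambda)$ and commute. If a product of two commuting endomorphisms of a complex is a quasi-isomorphism, so is each factor. We apply this, one variable at a time, to the cone of $V(\Lambda)\to V(\Lambda')$. We find that $\rg(\Delta,V(\Lambda))$, and hence $\rg(\Gamma,V(\Lambda))$, does not depend on the long box $\Lambda$.

By Proposition \ref{decompletion} and the discussion after \eqref{phi}, we may replace the two versions of $V(\Lambda)$ by $t^{-k}D(\Lambda,I)$ and $t^{-k}D(\Lambda,I)/t^kD(\Lambda,I)$, for $k$ large. In the first case, the fiber of $\varphi-1$ as in \eqref{phi} is $\rg(A(\Lambda),\LL\otimes\BB_e)$. In the second case we get $\rg(A(\Lambda),\LL\otimes\BB_\dr)$, provided that $I$ contains exactly one of the numbers $v_p(\zeta_{p^n}-1)$.

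\smallskip
$\bullet$ {\em Compactness.} These two cohomologies are thus unchanged when both $\Lambda$ and $I$ are slightly shrunk. Compute $\rg(\Gamma,-)$ with a finite resolution of $\Q_p$ by finite projective modules over the rational Iwasawa algebra. The restriction maps then factor through compact maps of Banach complexes, attached to compact truncated cones. Lemma \ref{kiehl}, with $B=\Q_p$, finishes the proof.
\end{proof}

\begin{corollary}\label{DRfinite}
The complex $\DR(M)$ is locally finite. If $d=1$, so is $\DR(M/M')$, for every horizontal subbundle $M'\subset M$.
\end{corollary}
\begin{proof}
Let $U$ be as in Theorem \ref{finite}; we may take it connected. By Proposition \ref{dR}, the nilpotent operator $N$ on $H^i(U,\DR(M))$ has finite dimensional kernel. So this space is finite dimensional. If $d=1$, then $H^1(U,\DR(M/M'))$ is a quotient of $H^1(U,\DR(M))$, because $U$ is Stein, and $\dim H^0(U,\DR(M/M'))<\infty$.
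\end{proof}

\subsection{A criterion for duality}
We write $H^i_?$ for $H^i$ if $X$ is partially proper, and for $H^i_c$ if $X$ is a dagger affinoid.

\begin{theorem}{\rm (Coherent criterion)}\label{criterion}
Let $X$ be smooth and connected, partially proper or dagger affinoid, and let $\LL$ be a local system on $X$. Suppose that $H^i_?(X,\sC_\LL)$ is separated for all $i$. Then the $H^i_?(X,\LL)$ are nuclear Fr\'echet, the cohomology groups of $\LL^\sharp$ with which they are paired are of compact type, and the pairings are perfect.
\end{theorem}
\begin{proof}
The groups $H^i_?(X,\sC_\LL)$ are separated subquotients of nuclear Fr\'echet spaces, so they are nuclear Fr\'echet. By Theorem \ref{finite} and Lemma \ref{wilder}, the $H^i_?(X,\LL\otimes\BB_e)$ are products of lines. By \eqref{triangle} and Lemma \ref{ext}, the $H^i_?(X,\LL)$ are nuclear Fr\'echet. We conclude by Proposition \ref{derived} and Lemma \ref{dual}.
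\end{proof}

\subsection{Proof of Theorem \ref{main}}
Each of the hypotheses (a)--(e) is stable under $\LL\mapsto\LL^\sharp$. So it suffices to verify the assumption of Theorem \ref{criterion}.

Recall that, for a vector bundle $V$, the complex $\rg_?(X,V)$ is a Fr\'echet space in degree $0$ if $X$ is Stein. If $X$ is a dagger affinoid, it is a Fr\'echet space in degree $d$, whose dual is $H^0(X,V^\vee\otimes\Omega^d)$ \cite{GK}. If $\LL$ is de Rham, then $N=0$, and we may replace $\sC_\LL$ by $\DR(M)/F^0$.

\subsubsection{The case of de Rham local systems on curves}
We have to show that $\nabla:M/F^0M\to(M/F^{-1}M)\otimes\Omega^1$ induces a map with closed image on these Fr\'echet spaces.

Let $X$ be affinoid. The cokernel is a quotient of $H^2_c(X,\DR(M))$. This space is separated, by Corollary \ref{DRfinite} and Lemma \ref{wilder}, and its dual is the space of horizontal sections of $M^\vee$. So the cokernel is finite dimensional, and the image is closed.

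Let $X$ be Stein. Define coherent subsheaves $M_k\subset M$ by $M_0:=F^{-1}M$ and $M_{k+1}\otimes\Omega^1:=M_k\otimes\Omega^1+\nabla M_k$. The map $\nabla:M_k\to(M_{k+1}/M_k)\otimes\Omega^1$ is $\O$-linear and surjective, hence surjective on global sections. Therefore the subspace
$$V:=\nabla M(X)+(M_k\otimes\Omega^1)(X)\subset(M\otimes\Omega^1)(X)$$
does not depend on $k$. We have to show that it is closed.

For $k$ large, $M_{k+1}/M_k$ is torsion, so the saturation $M'$ of $M_k$ is horizontal. The sheaf $M'/M_k$ is supported on a discrete set. At each point of this set, $\nabla$ is surjective on formal sections of $M'$. Since $X$ is Stein, $M'$ has a global section with prescribed finite jets along this set. Hence $\nabla:M'(X)\to((M'/M_k)\otimes\Omega^1)(X)$ is surjective, and $V$ contains $(M'\otimes\Omega^1)(X)$. So $V$ is the kernel of the map to $H^1(X,\DR(M/M'))$, which is separated by Corollary \ref{DRfinite} and Lemma \ref{wilder}. This proves case (a).

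\subsubsection{The remaining cases}
In case (b), $F^0M=F^{-1}M$ is horizontal, and $\sC_\LL$ is the fiber of $N$ on $\DR(M/F^0M)$. We conclude by Corollary \ref{DRfinite} and Lemmas \ref{wilder} and \ref{ext}.

In case (c), either $F^0M=M$ and $\sC_\LL=0$, or $F^{-d}M=0$ and $\sC_\LL$ computes the cohomology of $\LL\otimes\BB_\dr$. We conclude by Theorem \ref{finite} and Lemma \ref{wilder}.

In case (d), $\DR(M)/F^0$ is a stupid truncation of $\DR(M)$. The differentials of the Fr\'echet complex $\rg_?(X,M\otimes\Omega^\bullet)$ have closed images, by Corollary \ref{DRfinite} and Lemma \ref{wilder}. So the same holds for its truncations.

In case (e), the groups $H^i(X,\sC_\LL)$ are finite dimensional by Kiehl's theorem. \qed

\section{Counterexamples}\label{sec-counter}
In this section we prove Theorem \ref{counter}. We work over $K$ again. Call a cohomology class {\em invisible} if it is killed by every morphism from the cohomology group to $\Q_p$. The class of a limit of coboundaries in a Fr\'echet complex is invisible. The image of an invisible class under any morphism is invisible, and an invisible class pairs to zero with every compactly supported class.

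\begin{lemma}\label{invisible}
Let $Z$ be an affinoid domain in a smooth Stein variety $X$. Suppose that the invisible classes of $H^1(X,\sC_\LL)$ have an image of uncountable dimension in $H^1(Z,\sC_\LL)$. Then both $H^2(X,\LL)$ and $H^2(Z,\LL)$ contain nonzero invisible classes.
\end{lemma}
\begin{proof}
By \eqref{triangle}, the kernel of $H^1(Z,\sC_\LL)\to H^2(Z,\LL)$ is a quotient of $H^1(Z,\LL\otimes\BB_e)$. It has countable dimension, by Theorem \ref{finite} and Lemma \ref{wilder}. So the image in $H^2(X,\LL)$ of some invisible class remains nonzero on $Z$.
\end{proof}

In both examples we use that the quotient of the space of bounded sequences by the space of null sequences has uncountable dimension.

\subsection{The case of a polydisc}
Let $X$ be the open unit bidisc with coordinates $x,y$, and let $Z\subset X$ be the closed bidisc of radius $p^{-1/2}$. Set
$$h:=x^2-4py^2,\qquad u:=p(1+h),\qquad E:={\bf G}_m/u^\Z,\qquad\LL:=V_p(E)(1).$$
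Then $\LL$ is the extension of $\Q_p(1)$ by $\Q_p(2)$ given by the Kummer class of $u$. It is de Rham, with $M=\O e_1\oplus\O e_2$, where
$$\nabla e_1=\pm e_2\otimes d\log u,\quad\nabla e_2=0,\quad F^{-2}M=M,\quad F^{-1}M=\O e_1,\quad F^0M=0.$$
So $H^1(X,\sC_\LL)$ has the direct summand $\Omega^1(X)/(d\O(X)+\O(X)\,dh)$, and similarly for $Z$.

We have $d(f\,dh)=-2\xi(f)\,dx\wedge dy$, with $\xi:=x\partial_y+4py\partial_x$. On homogeneous polynomials of odd degree, the eigenvalues of $\xi$ are odd multiples of $2\sqrt p$. So there is a unique homogeneous $f_m$ of degree $2m+1$ with $\xi f_m=y^{2m+1}$. Explicitly, $f_m=\sum_{k=0}^mc_kx^{2k+1}y^{2m-2k}$, where $4pc_0=1$ and $(2m-2k)c_k+4p(2k+3)c_{k+1}=0$. Hence
$$c_m=\frac{(-1)^m\,4^m}{(4p)^{m+1}(2m+1)\binom{2m}m},\qquad|c_m|\geq p^{m+1}.$$

The polynomial form $xy^{2m+1}dy+\frac12f_m\,dh$ is closed, hence exact. So, for every bounded sequence $(b_m)_m$, the form $\omega:=\sum_mb_mxy^{2m+1}dy$ is a limit of coboundaries on $X$, and its class is invisible. Suppose that this class vanishes on $Z$. Then $\xi f=\sum_mb_my^{2m+1}$ has a solution on $Z$, and the odd part of this solution is $\sum_mb_mf_m$. The Gauss norm of $f_m$ on $Z$ is at least $p^{m+1}p^{-(2m+1)/2}>1$. So $b_m\to0$, and Lemma \ref{invisible} applies.

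For $d>2$, we pull back along the projection from the polydisc to the bidisc. It has a section, so the classes remain nonzero. This proves claim (1) of Theorem \ref{counter}.

\begin{remark}\label{threefold}
The total space of $E\to X$ is a smooth partially proper threefold. The part of $H^3(E,\Q_p(2))$ on which $[-1]$ acts by $-1$ is $H^2(X,\LL)$. So $H^3(E,\Q_p(2))$ contains a nonzero invisible class.
\end{remark}

\subsection{The case of an annulus}
Here the operator $N$ is responsible for the failure of duality.

\smallskip
$\bullet$ {\em A family of lattices.} On the affine plane with coordinates $g,g'$, let $M_1$ and $M_2$ be two copies of $\O^2$, with the trivial connection and the filtrations
\begin{align*}
F^{-2}M_1&=M_1,&F^{-1}M_1&=\O\cdot(g',1),&F^0M_1&=0,\\
F^{-1}M_2&=M_2,&F^0M_2&=\O\cdot(1,g),&F^1M_2&=0.
\end{align*}
Griffiths transversality is automatic, and the identity $M_1\to M_2$ is filtered. By \cite[Th.~7.6]{Sch}, we get $\BB_\dr^+$-lattices ${\mathbb M}_1\subset{\mathbb M}_2$ in $\BB_\dr^2$. Let $W=\Q_pu_0\oplus\Q_pu_1$ be the representation of $G_K$ defined by $\sigma u_0=u_0$ and $\sigma u_1=u_1+\log\chi(\sigma)u_0$. Since ${\mathbb M}_1\subset{\mathbb M}_2$, we have a well-defined lattice
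$$\Xi:={\mathbb M}_2u_0\oplus{\mathbb M}_1u_1\subset\BB_\dr^2\otimes W.$$

\smallskip
$\bullet$ {\em The local system.} At the origin, $\Xi$ is the direct sum of $W(1)\otimes{\bf B}_\dr^+$ and ${\bf B}_\dr^+u_0\oplus t^2{\bf B}_\dr^+u_1$. The second summand is the extension of ${\bf B}_\dr^+(2)$ by ${\bf B}_\dr^+$ with class $\log\chi\in H^1(G_K,t^{-2}{\bf B}_\dr^+)$. The map
$$H^1(G_K,\Q_p(-2))\to H^1(G_K,t^{-2}{\bf B}_\dr^+)=K\log\chi$$
is bijective: both sides have dimension $[K:\Q_p]$, and $H^1_g(G_K,\Q_p(-2))=0$ \cite[Ex.~3.9]{BK}. So the fiber of $\Xi$ at the origin is $V\otimes{\bf B}_\dr^+$, for a $4$-dimensional representation $V$ of $G_K$.

We use this isomorphism to view $\Xi$ as a lattice in $V\otimes\BB_\dr$, and we glue it to $V\otimes\BB_e$. We obtain a family of vector bundles on the Fargues--Fontaine curve, trivial at the origin. The locus where such a family is semistable of slope $0$ is open, and there it comes from a local system \cite[Sec.~7.3, 8.5]{KL1}. So, on a small bidisc, we get a local system $\LL$ with $\LL\otimes\BB_\dr^+=\Xi$. Its Sen weights are $0,1,1,2$.

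The vector $u_1-(\log t)u_0$ is Galois invariant. Hence the filtered bundle with connection attached to $\LL$ is $M=M_2\oplus M_1$, and $N$ is $-{\rm id}:M_1\to M_2$.

\smallskip
$\bullet$ {\em The differential operator.} Let $X:=\{p^{-1}<|T|<p\}$ and $Z:=\{|T|=1\}$. Pull $\LL$ back to $X$ by $(g,g')=(aT,a'/T)$, with $a,a'\in\Q_p$ small. The complex $\sC_\LL$ has the direct summand
$$[\DR(M_1)/F^0\to\DR(M_2)/F^0]\simeq\big(\O\cdot(1,g)\xrightarrow{\ d\ }(\O^2/\O\cdot(g',1))\otimes\Omega^1\big).$$
In the obvious bases, its differential is
$$f\mapsto df-g'd(fg)=(1-aa')\big(df-\alpha f\tfrac{dT}T\big),\qquad\alpha:=\frac{aa'}{1-aa'}.$$
Every sufficiently small $\alpha\in\Z_p$ arises in this way. We take $\alpha=\sum_{k\geq1}p^{e_k}$, with $e_1$ large and $e_{k+1}=2n_k$, where $n_k:=\sum_{j\leq k}p^{e_j}$. Then $\alpha\notin\Z$ and $|n_k-\alpha|=p^{-2n_k}$.

For every bounded sequence $(b_k)_k$, the form $\sum_kb_k(n_k-\alpha)T^{n_k}\frac{dT}T$ converges on $X$ and is a limit of coboundaries. Its only formal primitive for $d-\alpha\frac{dT}T$ is $\sum_kb_kT^{n_k}$, which converges on $Z$ only if $b_k\to0$. So Lemma \ref{invisible} applies. This proves claim (2) of Theorem \ref{counter}.

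\end{document}
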